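\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cl}{{\rm cl}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Cocircuits in minimally vertically $k$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vertically $k$-connected matroid is {\em minimally vertically $k$-connected} if none of its single-element deletions is vertically $k$-connected. Oxley and Walsh conjectured that, for all $k\ge 5$, every such binary matroid with at least $2k+2$ elements has a $k$-element cocircuit. They also conjectured that, for all $k\ge 4$, infinitely many minimally vertically $k$-connected matroids have no $k$-element cocircuit. We disprove the first conjecture for every $k\ge 5$, and we prove the second. Furthermore, we determine to within a factor of two how large a smallest cocircuit can be in the representable case. Every representable minimally vertically $k$-connected matroid has a cocircuit with at most $\binom{k}{2}+1$ elements, while, over every field and for all $k\ge 13$, there are infinitely many in which every cocircuit has at least $\lfloor k^2/4\rfloor$ elements.
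\end{abstract}

\maketitle

\section{Introduction}

Halin's Theorem~\cite{hal69} is one of the basic tools for inductive arguments on $k$-connected graphs. It says that if a graph is $k$-connected, but ceases to be so when any edge is deleted, then it has a vertex of degree $k$. For matroids, the role of a vertex is played by a cocircuit, and the notion that extends the vertex connectivity of graphs is vertical connectivity. In this paper, we determine what remains of Halin's Theorem in that setting.

Let $M$ be a matroid, and let $j$ be a positive integer. A partition $(X,Y)$ of $E(M)$ is a {\em vertical $j$-separation} if
$$r(X)+r(Y)-r(M)<j\le \min\{r(X),r(Y)\}.$$
For an integer $k$ exceeding one, $M$ is {\em vertically $k$-connected} if it has no vertical $j$-separation with $j<k$. If, in addition, there is no element $e$ for which $M\backslash e$ is vertically $k$-connected, then $M$ is {\em minimally vertically $k$-connected}.

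Oxley and Walsh~\cite[Problem~1.3]{ow22} asked whether every minimally vertically $k$-connected matroid with at least $2k+2$ elements has a $k$-element cocircuit. For $k\le 3$, the answer is yes, by results of Murty~\cite{mur74} and Wong~\cite{won78}. For $k=4$, Oxley and Walsh showed that the answer is yes for binary matroids, and that in general there is a cocircuit with at most five elements. They made the following two conjectures \cite[Conjectures~4.2 and~4.3]{ow22}.

\begin{conjecture}
\label{binaryconj}
For all $k\ge 5$, every minimally vertically $k$-connected binary matroid with at least $2k+2$ elements has a $k$-element cocircuit.
\end{conjecture}

\begin{conjecture}
\label{familyconj}
For all $k\ge 4$, there are infinitely many minimally vertically $k$-connected matroids with no $k$-element cocircuit.
\end{conjecture}

\noindent The case $k=4$ of Conjecture~\ref{familyconj} is singled out in~\cite{ow22}, where it is reported that an attempted construction had an error that could not be repaired. Our first main result disproves Conjecture~\ref{binaryconj} for every $k\ge 5$ and proves Conjecture~\ref{familyconj}.

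\begin{theorem}
\label{allk}
Let $\F$ be a field, and let $k$ be an integer such that either $k\ge 5$, or $k=4$ and $|\F|\ge 4$. Then there are infinitely many $\F$-representable minimally vertically $k$-connected matroids in which every cocircuit has at least $k+1$ elements.
\end{theorem}

It is now natural to ask how large a smallest cocircuit can be. The second main result shows that no bound linear in $k$ holds, even for binary matroids.

\begin{theorem}
\label{quadratic}
Let $\F$ be a field, and let $k\ge 13$. Then there are infinitely many $\F$-representable minimally vertically $k$-connected matroids in which every cocircuit has at least $\lfloor k^2/4\rfloor$ elements.
\end{theorem}

The third main result is an analogue of Halin's Theorem that does hold. As far as we know, no bound depending only on $k$ was previously available for any $k\ge 5$.

\begin{theorem}
\label{upper}
Let $k\ge 2$, and let $M$ be a non-empty minimally vertically $k$-connected matroid. Then $M$ has a cocircuit with at most $2^{k-1}$ elements. If $M$ is representable, then $M$ has a cocircuit with at most $\binom{k}{2}+1$ elements.
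\end{theorem}

For a field $\F$, let $c_{\F}(k)$ denote the least integer $c$ such that every non-empty $\F$-representable minimally vertically $k$-connected matroid has a cocircuit with at most $c$ elements. Theorems~\ref{quadratic} and~\ref{upper} together give the order of growth of this function.

\begin{corollary}
For every field $\F$ and all $k\ge 13$,
$$\left\lfloor \frac{k^2}{4}\right\rfloor\le c_{\F}(k)\le \binom{k}{2}+1.$$
\end{corollary}

\noindent We have not closed the remaining factor of two. Also, Theorem~\ref{allk} and the binary result of~\cite{ow22} decide the question of Oxley and Walsh for $\F$-representable matroids in every case except $k=4$ and $\F=GF(3)$, which we leave open.

Our constructions have parallels with the work of Brettell, Semple, and Toft~\cite{bst21} on matroids having a cyclic ordering in which each run of consecutive elements of a given length is completed, by one further element, to a circuit or a cocircuit. Two steps have counterparts in that paper. The first is to prescribe such a cyclic pattern and to keep track of the completing element. The second is to realise the pattern by means of a bipartite graph, so that ranks are governed by a Hall-type count of neighbours. In~\cite{bst21}, there is a single ordering, and orthogonality forces the completing element to be adjacent to its run. Here we use several orderings, and a run or progression in one of them is completed by an element of another. The completing element then has a private neighbour in the bipartite graph. This produces a coloop of the restriction to a rank-$k$ cocircuit, and such an element cannot be deleted without losing vertical $k$-connectivity.

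The corresponding question for Tutte connectivity has also been studied. Reid, Wu, and Zhou~\cite{rwz08} settled it for $k=4$ and, for each $k\ge 5$, found a minimally $k$-connected matroid on $2k+1$ elements with no $k$-element cocircuit. Costalonga, Deng, and Zhou~\cite{cdz18} proved that, for $k\ge 4$, a minimally $k$-connected matroid has a cocircuit with at most $2k-3$ elements. Thus Theorem~\ref{quadratic} shows that the two notions of connectivity behave quite differently. The proof of Theorem~\ref{upper} combines an uncrossing argument, in the tradition of Halin~\cite{hal69} and Mader~\cite{mad72}, with known bounds on sets that are almost covered by two flats~\cite{ddll25}.

The paper is arranged in the following way. After the preliminaries in Section~\ref{prelims}, we show in Section~\ref{seeds} that one finite configuration, which we call a seed, gives rise to infinitely many minimally vertically $k$-connected matroids. Theorems~\ref{allk}, \ref{quadratic}, and~\ref{upper} are proved in Sections~\ref{allkproof}, \ref{quadraticproof}, and~\ref{upperproof}, respectively. The proof of Theorem~\ref{quadratic} uses the residual finiteness of small cancellation groups, while the other two proofs are elementary. In Section~\ref{counterexample}, we disprove the one remaining conjecture made in~\cite{ow22}, which concerns triangles. For undefined terms, we refer the reader to~\cite{ox11}.

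\section{Preliminaries}
\label{prelims}

For a positive integer $m$, we write $[m]$ for $\{1,2,\ldots,m\}$. A cycle of a graph is identified with its set of edges. For subsets $X$ and $Y$ of the ground set of a matroid $M$, let
$$\mu(X,Y)=r(X)+r(Y)-r(M).$$

\begin{lemma}
\label{nonspanning}
A matroid $M$ is vertically $k$-connected if and only if $\mu(X,Y)\ge k-1$ for every partition $(X,Y)$ of $E(M)$ into two non-spanning sets.
\end{lemma}

\begin{proof}
For a partition $(X,Y)$ of $E(M)$, we have $\mu(X,Y)<\min\{r(X),r(Y)\}$ precisely when neither $X$ nor $Y$ is spanning. In this case, the least $j$ for which $(X,Y)$ is a vertical $j$-separation is $\mu(X,Y)+1$. The lemma follows.
\end{proof}

Suppose that $k$ is fixed and $e\in E(M)$. An {\em $e$-split} of $M$ is an ordered partition $(X,Y)$ of $E(M)-e$ into two non-spanning sets such that $\mu(X,Y)\le k-2$.

\begin{lemma}
\label{splits}
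Let $M$ be a vertically $k$-connected matroid, and let $e$ be an element of $M$ that is not a coloop. Then $M\backslash e$ is not vertically $k$-connected if and only if $M$ has an $e$-split. Moreover, if $(X,Y)$ is an $e$-split, then $e\notin \cl(X)\cup \cl(Y)$.
\end{lemma}

\begin{proof}
As $r(M\backslash e)=r(M)$, the first assertion is Lemma~\ref{nonspanning} applied to $M\backslash e$. If $e\in \cl(X)$, say, then the partition $(X\cup e,Y)$ contradicts Lemma~\ref{nonspanning} applied to $M$.
\end{proof}

The next lemma is a slight variant of bounds of Dao, Dhar, {\L}aba, and Lund \cite[Theorems~9 and~18]{ddll25}. The method used for the representable case is a standard one; see, for example, Lov\'asz~\cite{lov77}. We include the short proof.

\begin{lemma}
\label{cover}
Let $d$ be a positive integer, and let $X$ be a set of elements of a matroid $M$. Suppose that, for all $f\in X$, the set $X-f$ is the union of two sets $A_f$ and $B_f$, each of rank at most $d-1$, such that $f\notin \cl(A_f)\cup \cl(B_f)$. Then $|X|\le 2^d-1$. If $M$ is representable, then $|X|\le \binom{d+1}{2}$.
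\end{lemma}

\begin{proof}
We show, by induction on $r(P)$, that $|P|\le 2^{r(P)}-1$ for all $P\subseteq X$. Since $X$ contains no loop, this holds if $r(P)=0$. Otherwise, choose $f\in P$. Neither $P\cap A_f$ nor $P\cap B_f$ spans $f$, so each has rank less than $r(P)$. Hence $|P|\le 1+2(2^{r(P)-1}-1)=2^{r(P)}-1$, as claimed. Applying this bound to $A_f$ and $B_f$ gives $|X|\le 2^d-1$.

Now suppose that $M$ is represented by vectors in a finite-dimensional space $V$ over a field $\F$. By extending $\F$, we may assume that it is infinite. The spans of the sets $A_f\cup f$ and $B_f\cup f$ are finitely many subspaces of dimension at most $d$, so some linear map $\pi:V\to \F^d$ is injective on each of them. Therefore, for all $f\in X$, there are linear forms $\alpha_f$ and $\beta_f$ on $\F^d$ that vanish on $\pi(A_f)$ and $\pi(B_f)$, respectively, and are non-zero at $\pi(f)$. For $f'\in X$, the quadratic form $\alpha_f\beta_f$ is non-zero at $\pi(f')$ if and only if $f'=f$. Thus these $|X|$ forms are linearly independent. They lie in a space of dimension $\binom{d+1}{2}$, and the lemma follows.
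\end{proof}

\section{Properties of Seeds}
\label{seeds}

Let $Z$ be a non-empty finite family of vectors spanning a vector space $V$ over a field $\F$, and let $r$ be the rank function of the associated matroid. The {\em support} of a linear functional $\varphi\in V^*$ is
$$\supp(\varphi)=\{z\in Z:\varphi(z)\neq 0\},$$
and the support of a subspace of $V^*$ is the union of the supports of its members. Recall that every cocircuit of the matroid is the support of a non-zero functional.

Let $k$ and $g$ be integers exceeding one, and let $\Phi$ be a subspace of $V^*$. We say that $(V,Z,\Phi)$ is a {\em $(k,g)$-seed over $\F$} if each of the following holds:
\begin{enumerate}[{\rm (S1)}]
\item $|\supp(\varphi)|\ge g$ for every non-zero $\varphi\in \Phi$;

\item $r(\supp(\Psi))\ge \dim \Psi+k-1$ for every non-zero subspace $\Psi$ of $\Phi$; and

\item for all $z\in Z$, there exists $\varphi\in \Phi$ such that $z\in \supp(\varphi)$ and $r(\supp(\varphi)-z)\le k-1$.
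\end{enumerate}
Condition (S2) is a Hall-type condition with surplus $k-1$. Together with (S2), condition (S3) says that each element is a coloop of a support of rank $k$. No connectivity is required of the matroid on $Z$ itself.

\begin{lemma}
\label{gluing}
If there is a $(k,g)$-seed over $\F$, then there are infinitely many $\F$-representable minimally vertically $k$-connected matroids in which every cocircuit has at least $g$ elements.
\end{lemma}

\begin{proof}
Let $(V,Z,\Phi)$ be such a seed, and let $n\ge g$. We shall construct a matroid with the required properties and at least $n$ elements.

Let $W$ be the subspace of $V$ on which every member of $\Phi$ vanishes, and write $V=W\oplus P$. Then $\Phi$ consists of all functionals that vanish on $W$. Take copies $P_1,P_2,\ldots,P_n$ of $P$, and let
$$\widehat V=W\oplus P_1\oplus P_2\oplus\cdots\oplus P_n.$$
For all $i\in [n]$, let $Z_i$ be the copy of $Z$ in $W\oplus P_i$, and let $\Phi_i$ be the space of functionals on $\widehat V$ that vanish on $W$ and on each $P_j$ with $j\neq i$. Thus $\Phi_i$ acts on $Z_i$ as $\Phi$ acts on $Z$, and vanishes on $Z_j$ for all $j\neq i$. The functionals on $\widehat V$ that vanish on $W$ form the space $\Phi_1\oplus\Phi_2\oplus\cdots\oplus\Phi_n$. Let $E_0$ be the disjoint union of $Z_1,Z_2,\ldots,Z_n$, and note that $E_0$ spans $\widehat V$.

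We first observe that every non-zero functional $\psi$ on $\widehat V$ is non-zero on at least $g$ elements of $E_0$. If $\psi$ does not vanish on $W$, then, as each $Z_i$ spans a space containing $W$, it is non-zero on some element of each $Z_i$, and $n\ge g$. Otherwise, $\psi$ has a non-zero component in some $\Phi_i$. It agrees with this component on $Z_i$, and so (S1) applies.

Now let $w_1,w_2,\ldots,w_d$ be a basis of $W$, and let $K$ consist of these vectors together with the differences $w_a-w_b$, where $a<b$. Then $K$ represents $M(K_{d+1})$. Since a graph or its complement is connected, whenever $K$ is partitioned into two sets, one of them spans $W$. Let $M_0$ be the matroid represented by the disjoint union of $E_0$ and $K$.

We next show that $M_0$ is vertically $k$-connected. Let $(X,Y)$ be a partition of $E(M_0)$ into two non-spanning sets. Without loss of generality, $Y\cap K$ spans $W$. Let $\Psi$ be the space of functionals vanishing on $Y$. Then $\dim\Psi=r(M_0)-r(Y)>0$, and $\Psi\subseteq \Phi_1\oplus\cdots\oplus\Phi_n$. The component in $\Phi_i$ of a member $\psi$ of $\Psi$ agrees with $\psi$ on $Z_i$ and vanishes on all other elements of $M_0$, so it also belongs to $\Psi$. Hence $\Psi=\Psi_1\oplus\cdots\oplus\Psi_n$, where $\Psi_i=\Psi\cap\Phi_i$. Choose $i$ such that $\Psi_i\neq 0$, and let $\Psi'$ be the sum of the other summands. No non-zero member of $\Psi'$ vanishes on $X$, as it would then vanish on $X\cup Y$. Therefore the common kernel of $\Psi'$ in the span of $X$ has dimension $r(X)-\dim\Psi'$. This kernel contains $\supp(\Psi_i)$, which is a subset of $X\cap Z_i$. So, by (S2),
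\begin{align*}
\mu(X,Y) & = r(X)-\dim\Psi'-\dim\Psi_i \\
& \ge r(\supp(\Psi_i))-\dim\Psi_i \\
& \ge k-1.
\end{align*}
By Lemma~\ref{nonspanning}, $M_0$ is vertically $k$-connected.

Let $K'$ be a minimal subset of $K$ such that $M=M_0|(E_0\cup K')$ is vertically $k$-connected. By the observation above, every cocircuit of $M$ has at least $g$ elements. In particular, $M$ has no coloops. If $e\in K'$, then $M\backslash e$ is not vertically $k$-connected, by the choice of $K'$. Suppose that $e\in Z_i$. Choose $\varphi\in\Phi_i$ as in (S3), and let $X=\supp(\varphi)-e$ and $Y=E(M)-\supp(\varphi)$. By (S2) and (S3),
$$r(X)\le k-1<r(\supp(\varphi))\le r(M).$$
Also, $r(Y)\le r(M)-1$, as $\varphi$ vanishes on $Y$. Thus $(X,Y)$ is an $e$-split and, by Lemma~\ref{splits}, $M\backslash e$ is not vertically $k$-connected. Hence $M$ is minimally vertically $k$-connected, completing the proof of the lemma.
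\end{proof}

Most of our seeds come from graphs. Let $H$ be a finite simple graph with at least one edge, and suppose that each edge $p$ of $H$ is assigned a non-empty finite set $N(p)$ of {\em labels}. For $S\subseteq E(H)$, let $N(S)=\bigcup_{p\in S}N(p)$. Let $\Gamma$ be the bipartite graph with parts $E(H)$ and $N(E(H))$ in which the set of neighbours of $p$ is $N(p)$. We write $\Gamma[S]$ for the set of edges of $\Gamma$ that are incident with a member of $S$. In the cycle matroid of $\Gamma$,
\begin{align}
\label{rankformula}
r(\Gamma[S])=|S|+|N(S)|-\omega(S),
\end{align}
where $\omega(S)$ is the number of components of the subgraph formed by $\Gamma[S]$.

\begin{lemma}
\label{labels}
Let $k$ and $g$ be integers exceeding one, and suppose that
\begin{enumerate}[{\rm (i)}]
\item for every cycle $C$ of $H$, we have $r(\Gamma[C])\ge k$ and $|\Gamma[C]|\ge g$; and

\item for all $p\in E(H)$ and $t\in N(p)$, there is a cycle $C$ of $H$ containing $p$ such that $r(\Gamma[C])=k$ and $t\notin N(C-p)$.
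\end{enumerate}
Then there is a $(k,g)$-seed over every field.
\end{lemma}

\begin{proof}
Let $\F$ be a field. Take linearly independent vectors $v_p$ and $w_t$, one for each edge $p$ of $H$ and one for each label $t$. Let $Z$ consist of the vectors $v_p-w_t$ with $t\in N(p)$, and let $V$ be the span of $Z$. Then $Z$ represents $M(\Gamma)$, and we identify $Z$ with $E(\Gamma)$.

Orient $H$, and let $\Theta$ be the space of $\F$-valued flows on $H$, that is, the null space of its signed incidence matrix. The support of a non-zero flow contains a cycle. For each cycle $C$, the flows that vanish outside $C$ form a one-dimensional space, spanned by a flow with support $C$. For $\theta\in\Theta$, let $\varphi_\theta$ be the restriction to $V$ of the functional that takes each $v_p$ to $\theta(p)$ and each $w_t$ to zero. If $\theta$ has support $S$, then $\supp(\varphi_\theta)=\Gamma[S]$. In particular, the linear map $\theta\mapsto\varphi_\theta$ is injective. Let $\Phi$ be its image. Then (S1) follows from (i).

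For (S2), let $\Psi$ be the image of a non-zero subspace $\Theta'$ of $\Theta$, and let $S$ be the union of the supports of the flows in $\Theta'$. Then $S$ contains a cycle $C$. The flows in $\Theta'$ that vanish on $S-C$ form a space of dimension at most one, so $\dim\Psi\le |S-C|+1$. Each member of $S-C$ is a vertex of $\Gamma$ that meets $\Gamma[S]$ but not $\Gamma[C]$, and no two of these vertices are adjacent. Therefore, by (i),
$$r(\supp(\Psi))=r(\Gamma[S])\ge r(\Gamma[C])+|S-C|\ge k+\dim\Psi-1.$$

Lastly, let $z$ be the edge of $\Gamma$ joining $p$ and $t$, and let $C$ be as in (ii). Then $\Gamma[C]$ is the support of a member of $\Phi$, and $z$ is the only edge of $\Gamma[C]$ incident with $t$. Hence $r(\Gamma[C]-z)=k-1$, and (S3) holds.
\end{proof}

\section{Proof of Theorem~\ref{allk}}
\label{allkproof}

We construct a $(k,k+1)$-seed, first for $k\ge 5$ and then for $k=4$. Let $(n,\ell)$ be either $(5,3)$ or $(8,4)$. Define $H_n$ to be the graph with vertex set $\Z_n$ that has, for all $i\in\Z_n$, a red edge $\{i,i+1\}$ and a blue edge $\{i,i+\ell-1\}$. Thus $H_5\cong K_5$ and $H_8\cong K_{4,4}$.

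\begin{lemma}
\label{circulant}
Every cycle of $H_n$ has at least $\ell$ edges, and every monochromatic cycle has exactly $n$ edges. Each edge of $H_n$ is in an $\ell$-edge cycle in which it is the only edge of its colour.
\end{lemma}

\begin{proof}
The graph $K_5$ has girth three and $K_{4,4}$ has girth four. As $\ell-1$ is coprime to $n$, each colour class is an $n$-edge cycle, and so comes with a cyclic ordering. The paths formed by $\ell-1$ consecutive red edges join $i$ to $i+\ell-1$, while those formed by $\ell-1$ consecutive blue edges join $i$ to $i+(\ell-1)^2$. Since $(\ell-1)^2\equiv\pm 1\bmod{n}$, the ends of every edge are joined by such a path of the other colour.
\end{proof}

\begin{lemma}
\label{seed5}
For all $k\ge 5$, there is a $(k,k+1)$-seed over every field.
\end{lemma}

\begin{proof}
If $k=5$, let $(n,\ell)=(5,3)$ and $s=b_1=b_2=1$. If $k\ge 6$, let $(n,\ell)=(8,4)$ and $s=\lfloor (k-2)/4\rfloor$. In this case, $2\le k-4s\le 5$, so we may choose $b_1,b_2\in\{1,2,3\}$ with sum $k-4s$. In both cases, $s\ge 1$ and
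\begin{align}
\label{parameters}
k=\ell s+b_1+b_2 \qquad\mbox{and}\qquad \max\{b_1,b_2\}\le (n-\ell)s.
\end{align}
Take pairwise disjoint sets $L_1$, $L_2$, and $Q_p$ for $p\in E(H_n)$, where $|L_1|=b_1+1$, $|L_2|=b_2+1$, and $|Q_p|=s-1$. Let $N(p)=L_1\cup Q_p$ if $p$ is red, and let $N(p)=L_2\cup Q_p$ if $p$ is blue. We verify the hypotheses of Lemma~\ref{labels} with $g=k+1$.

Let $C$ be a cycle of $H_n$. Then $\omega(C)$ is the number of colours that appear on $C$. If both colours appear, then, by (\ref{rankformula}), (\ref{parameters}), and Lemma~\ref{circulant},
$$r(\Gamma[C])=s|C|+b_1+b_2\ge k,$$
with equality if $|C|=\ell$. If only one colour appears, then, for some $i\in\{1,2\}$,
$$r(\Gamma[C])=sn+b_i\ge k.$$
Furthermore, $C$ has two edges of the same colour, and these have at least two labels in common. So $\Gamma[C]$ is dependent, and $|\Gamma[C]|\ge k+1$. Thus Lemma~\ref{labels}(i) holds.

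Let $p\in E(H_n)$. By Lemma~\ref{circulant}, $p$ is the only edge of its colour in some $\ell$-edge cycle $C$. Then $r(\Gamma[C])=k$, and $N(p)$ is disjoint from $N(C-p)$. Hence Lemma~\ref{labels}(ii) holds, and the lemma follows.
\end{proof}

For example, when $k=5$, the seed has twenty elements, two for each edge of $K_5$. Each triangle of $K_5$ gives a $6$-element cocircuit of rank five. Four of its elements form a circuit, and the other two, which come from the edge of the minority colour, are coloops of the restriction to the cocircuit.

\begin{lemma}
\label{seed4}
If $|\F|\ge 4$, then there is a $(4,5)$-seed over $\F$.
\end{lemma}

\begin{proof}
Let $\Lambda_i$, for $i\in\Z_5$, be the kernels in $\F^3$ of the form $x_3$ and of the forms $x_1+ax_2+a^2x_3$ for four distinct values of $a$. These are five $2$-dimensional subspaces, no three of which share a non-zero vector. Each $\Lambda_i$ has at least five $1$-dimensional subspaces, so one of them, say $D_i$, is contained in no other $\Lambda_j$. Let $Z_i$ consist of three functionals on $\Lambda_i$ whose kernels are
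$$\Lambda_i\cap\Lambda_{i+1},\qquad \Lambda_i\cap\Lambda_{i+2},\qquad\mbox{and}\qquad D_i.$$
These kernels are distinct. Therefore any two members of $Z_i$ span $\Lambda_i^*$, and at most one member of $Z_i$ vanishes at any given non-zero vector of $\Lambda_i$. Let $V=\bigoplus_i\Lambda_i^*$, and let $Z=\bigcup_i Z_i$. Identify $V^*$ with the external direct sum $\bigoplus_i\Lambda_i$, and let
$$\Phi=\Big\{(u_i)_{i\in\Z_5}\in V^*:\textstyle\sum_i u_i=0\mbox{ in }\F^3\Big\}.$$

Let $\varphi=(u_i)$ be a non-zero member of $\Phi$. Then $\varphi$ has at least two non-zero components, and each of these contributes at least two elements to $\supp(\varphi)$. Suppose that there are exactly two, $u_i$ and $u_j$. By symmetry, we may assume that $j\in\{i+1,i+2\}$, in which case $i\notin\{j+1,j+2\}$. As $u_i=-u_j$ spans $\Lambda_i\cap\Lambda_j$, the support of $\varphi$ consists of two elements of $Z_i$ and all three elements of $Z_j$. Hence (S1) holds with $g=5$.

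Now let $z\in Z_i$. For some $j\in\{i+1,i+2\}$, the functional $z$ does not vanish on $\Lambda_i\cap\Lambda_j$. So $z$ is in a support of the kind just described. Removing $z$ from this support leaves $Z_j$ and one other element, a set of rank three. Thus (S3) holds.

Lastly, let $\Psi$ be a non-zero subspace of $\Phi$, and let $J$ be the set of indices at which some member of $\Psi$ has a non-zero component. Then $r(\supp(\Psi))=2|J|$. Since $|J|\ge 2$, the summation map from $\bigoplus_{i\in J}\Lambda_i$ to $\F^3$ is onto, and so $\dim\Psi\le 2|J|-3$. This proves (S2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allk}]
By Lemmas~\ref{seed5} and~\ref{seed4}, there is a $(k,k+1)$-seed over $\F$. The theorem now follows from Lemma~\ref{gluing}.
\end{proof}

\section{Proof of Theorem~\ref{quadratic}}
\label{quadraticproof}

To obtain large cocircuits from Lemma~\ref{labels}, we need a replacement for $H_n$ with many colours and large girth. We shall use a Cayley graph, and so we begin with two results from group theory.

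Let $\mathcal X$ be a finite set, and let $\mathcal R$ be a finite set of non-empty cyclically reduced words in $\mathcal X$ and its inverses. Suppose that $\mathcal R$ is closed under inversion and cyclic permutation. Then $\mathcal R$ satisfies {\em $C'(1/6)$} if, for all distinct $R,R'\in\mathcal R$, every common initial segment of $R$ and $R'$ has length less than $|R|/6$. A group is {\em residually finite} if each non-identity element has a non-identity image in some finite quotient.

\begin{theorem}
\label{groups}
Let $G=\langle\mathcal X\mid\mathcal R\rangle$, where $\mathcal R$ satisfies $C'(1/6)$. Then
\begin{enumerate}[{\rm (i)}]
\item every non-empty reduced word that represents the identity of $G$ has a subword $u$ such that $uv\in\mathcal R$ for some word $v$ with $|v|<|u|$; and

\item $G$ is residually finite.
\end{enumerate}
\end{theorem}

\noindent Part (i) is Greendlinger's Lemma; see \cite[Chapter~V, Theorem~4.4]{ls77}. Part (ii) is due to Wise and Agol. Indeed, $G$ is word-hyperbolic by (i), and Wise~\cite{wis04} proved that $G$ acts properly and cocompactly on a CAT(0) cube complex. By \cite[Corollary~1.2]{ago13}, such a group is either virtually cyclic or linear, and so, being finitely generated, it is residually finite.

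\begin{lemma}
\label{cayley}
Let $\ell\ge 7$ and $c\ge 2$. Then there is a finite simple graph $H$ with at least one edge, and a colouring of its edges with the colours in $[c]$, such that
\begin{enumerate}[{\rm (i)}]
\item every cycle has at least $\ell$ edges;

\item every monochromatic cycle has at least $\ell+1$ edges; and

\item for every edge $p$ and every colour $t$ other than that of $p$, there is a cycle consisting of $p$ and $\ell-1$ edges of colour $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in[c]$ and $j\in[\ell-1]$, let
$$d(a,j)=\sum_{h=1}^{j}(a\ell+h),$$
and let $n=2d(c,\ell-1)+1$. Let $\mathcal X=\{x_{a,i}:a\in[c],\ i\in\Z_n\}$, where the {\em colour} of $x_{a,i}$ is $a$. Thus the generators of each colour are cyclically ordered. For all distinct $a,t\in[c]$ and all $i\in\Z_n$, define the word
$$R(a,t,i)=x_{a,i}\,x_{t,i+d(a,1)}\,x_{t,i+d(a,2)}\cdots x_{t,i+d(a,\ell-1)}$$
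of length $\ell$. Let $\mathcal R$ consist of all cyclic permutations of these words and of their inverses, and let $G=\langle\mathcal X\mid\mathcal R\rangle$.

We first show that $\mathcal R$ satisfies $C'(1/6)$. Consider an ordered pair of cyclically consecutive letters of $R(a,t,i)$. Let $\delta$ be the index in $\Z_n$ of the second letter minus that of the first, taken as an integer with $|\delta|<n/2$. There are three possibilities:
\begin{itemize}
\item the colours are $(a,t)$, and $\delta=d(a,1)>0$;
\item the colours are $(t,t)$, and $\delta=a\ell+h$, where the letters are in positions $h$ and $h+1$, and $2\le h\le\ell-1$; or
\item the colours are $(t,a)$, and $\delta=-d(a,\ell-1)<0$.
\end{itemize}
The pair determines which of the three possibilities occurs. It then determines $a$, $t$, and its own position in the word, and hence also $i$. So a cyclic permutation of one of the words $R(a,t,i)$ is determined by its first two letters, and the same is true for the inverses of these words. Words of the former kind have only positive letters, and those of the latter kind have only negative letters. Therefore distinct members of $\mathcal R$ have no common initial segment of length two. As $1<\ell/6$, the set $\mathcal R$ satisfies $C'(1/6)$.

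We next show, by induction on $|w|$, that if $w$ is a non-empty reduced word of length at most $\ell$ representing the identity of $G$, then $w\in\mathcal R$. By Theorem~\ref{groups}(i), $w=w_1uw_2$, where $uv\in\mathcal R$ and $|v|<|u|$. The word $w_1v^{-1}w_2$ represents the identity and is shorter than $w$. Since every member of $\mathcal R$ has length $\ell$, the induction assumption implies that this word freely reduces to the empty word. Thus $w=w_1(uv)w_1^{-1}$ in the free group. A reduced word conjugate to the cyclically reduced word $uv$ has length at least $\ell$, with equality only if it is a cyclic permutation of $uv$. Hence $w\in\mathcal R$.

There are finitely many words of length at most $\ell$. So, by Theorem~\ref{groups}(ii), $G$ has a finite quotient $Q$ such that a word of length at most $\ell$ represents the identity of $Q$ only if it represents the identity of $G$. Let $H$ be the graph with vertex set $Q$ that has, for all $q\in Q$ and $x\in\mathcal X$, an edge from $q$ to $qx$, marked by $x$ and having the colour of $x$. Each vertex is the tail of exactly one edge marked $x$, and the head of exactly one such edge. Therefore a cycle of $H$, including a loop or a pair of parallel edges, spells a non-empty reduced word representing the identity of $Q$. If the cycle has at most $\ell$ edges, then this word is in $\mathcal R$, so it has length $\ell$ and uses two colours. Thus $H$ is simple, and (i) and (ii) hold.

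Lastly, let $p$ be the edge from $q$ to $qx_{a,i}$, and let $t\neq a$. Reading $R(a,t,i)$ from $q$ gives a closed walk consisting of $p$ and $\ell-1$ edges of colour $t$. No non-empty proper subword of $R(a,t,i)$ represents the identity of $Q$, and so this walk is a cycle. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
Let $\ell=\lceil k/2\rceil$ and $m=\lfloor k/2\rfloor$. Then $\ell\ge 7$, $\ell+m=k$, and $\ell m=\lfloor k^2/4\rfloor$. Let $H$ be the graph given by Lemma~\ref{cayley} with $c=m+1$. For an edge $p$ of colour $a$, let $N(p)=[c]-a$. By Lemmas~\ref{gluing} and~\ref{labels}, it suffices to verify the hypotheses of Lemma~\ref{labels} with $g=\ell m$.

Let $C$ be a cycle of $H$. Then $|\Gamma[C]|=m|C|\ge\ell m$. Since $c\ge 3$, any two edges of $H$ have a label in common, and so $\omega(C)=1$. If $C$ is monochromatic, then $|N(C)|=m$ and, by (\ref{rankformula}) and Lemma~\ref{cayley}(ii),
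$$r(\Gamma[C])=|C|+m-1\ge k.$$
Otherwise, $|N(C)|=m+1$, and
$$r(\Gamma[C])=|C|+m\ge k,$$
with equality if $|C|=\ell$. Thus Lemma~\ref{labels}(i) holds.

Now let $p\in E(H)$ and $t\in N(p)$. Then $t$ is not the colour of $p$. By Lemma~\ref{cayley}(iii), there is an $\ell$-edge cycle $C$ containing $p$ in which every other edge has colour $t$. So $r(\Gamma[C])=k$ and $t\notin N(C-p)$. Hence Lemma~\ref{labels}(ii) holds, completing the proof of the theorem.
\end{proof}

\section{Proof of Theorem~\ref{upper}}
\label{upperproof}

Throughout this section, let $M$ be a non-empty minimally vertically $k$-connected matroid with ground set $E$. A coloop is a $1$-element cocircuit, so we may assume that $M$ has no coloops. By Lemma~\ref{splits}, $M$ has an $e$-split for every element $e$. Among all elements $e$ and all $e$-splits $(X,Y)$, choose one for which $r(Y)$ is maximum and, subject to this, $|X|$ is minimum.

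\begin{lemma}
\label{uncross}
Let $f\in X$, and let $(A,B)$ be an $f$-split of $M$. Then $r(X\cap A)\le k-2$ and $r(X\cap B)\le k-2$.
\end{lemma}

\begin{proof}
Since $(B,A)$ is also an $f$-split, it suffices to prove the first inequality. Moreover, $r(A)\le r(Y)$ by the choice of $(X,Y)$. If $X\cup A$ is spanning, then, by submodularity,
$$r(X\cap A)\le r(X)+r(A)-r(M)\le\mu(X,Y)\le k-2.$$

So assume that $X\cup A$ is not spanning. Let $Y'=Y\cup e$. Then $(X,Y')$ is a partition of $E$, and $\mu(X,Y')\le k-1$. As $f\in X$, the pair $(X\cup A,Y'\cap B)$ is a partition of $E$, and $(X\cap A,Y'\cup B)$ is a partition of $E-f$. The set $Y'\cap B$ is not spanning, because $B$ is not. Hence, by Lemma~\ref{nonspanning}, $\mu(X\cup A,Y'\cap B)\ge k-1$. By submodularity,
\begin{align*}
\mu(X\cap A,Y'\cup B) & \le\mu(X,Y')+\mu(A,B)-\mu(X\cup A,Y'\cap B) \\
& \le (k-1)+(k-2)-(k-1) \\
& = k-2.
\end{align*}
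If $Y'\cup B$ is not spanning, then $(X\cap A,Y'\cup B)$ is an $f$-split with $r(Y'\cup B)\ge r(Y)$ and $|X\cap A|<|X|$, contradicting the choice of $(X,Y)$. Therefore $Y'\cup B$ is spanning, and so
$$r(X\cap A)=\mu(X\cap A,Y'\cup B)\le k-2,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
For each $f\in X$, choose an $f$-split $(A,B)$, and let $A_f=X\cap A$ and $B_f=X\cap B$. Then $X-f=A_f\cup B_f$. By Lemma~\ref{splits}, neither $A_f$ nor $B_f$ spans $f$ and, by Lemma~\ref{uncross}, each has rank at most $k-2$. Applying Lemma~\ref{cover} with $d=k-1$, we deduce that $|X|\le 2^{k-1}-1$, and that $|X|\le\binom{k}{2}$ if $M$ is representable. Since $Y$ is not spanning, its complement $X\cup e$ contains a cocircuit of $M$. This completes the proof of the theorem.
\end{proof}

\section{Counterexample}
\label{counterexample}

Oxley and Walsh~\cite{ow22} proved that, in a minimally vertically $4$-connected matroid with at least twelve elements, every triangle meets a cocircuit of size at most five in exactly two elements. By analogy with Tutte's Triangle Lemma, they conjectured that one of these two elements can be specified in advance \cite[Conjecture~4.1]{ow22}.

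\begin{conjecture}
\label{triangleconj}
Let $M$ be a minimally vertically $4$-connected matroid with at least twelve elements, and let $\{e,f,g\}$ be a triangle of $M$. Then $M$ has a cocircuit that contains $e$ and exactly one of $f$ and $g$, and that either has four elements, or has five elements and contains a triangle.
\end{conjecture}

This conjecture already fails for graphic matroids. We use the fact that a connected simple graph that is not complete is $k$-connected if and only if its cycle matroid is vertically $k$-connected (see, for example, \cite[Theorem~8.6.1]{ox11}).

\begin{proposition}
For all $n\ge 4$, there is a minimally vertically $4$-connected graphic matroid on $8n+5$ elements with an element $e$ that is in a triangle but in no cocircuit of size less than $n+2$.
\end{proposition}

\begin{proof}
Let $G$ be the graph with vertices $u,v,w,x,y,s_1,s_2$ and $a_i,b_i$ for $i\in[n]$, and with the following edges. Join each $a_i$ to $u$, $x$, $s_1$, and $s_2$; join each $b_i$ to $v$, $y$, $s_1$, and $s_2$; join $w$ to $u$, $v$, $x$, and $y$; and add the edge $e=uv$. Then $G$ has $8n+5$ edges, and $e$ is in the triangle with vertices $u$, $v$, and $w$.

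Let $D$ be a set of at most three vertices. The edges incident with the vertices $a_i$ form a copy of $K_{4,n}$, as do those incident with the vertices $b_i$, and each copy remains connected when $D$ is deleted. The set $D$ avoids one of the four disjoint sets $\{s_1\}$, $\{s_2\}$, $\{u,v\}$, and $\{x,w,y\}$, so what remains of the two copies lies in a single component of $G-D$. If $w\notin D$, then $w$ has a neighbour in this component. Thus $G$ is $4$-connected. Every edge other than $e$ is incident with a vertex of degree four, and $\{s_1,s_2,w\}$ is a vertex cut of $G\backslash e$. Hence $M(G)$ is minimally vertically $4$-connected.

A cocircuit of $M(G)$ containing $e$ is an edge cut separating $u$ from $v$. It therefore meets each of the $n+2$ edge-disjoint paths $uv$, $uwv$, and $ua_is_1b_iv$ for $i\in[n]$, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ago13} I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves, and J. Manning), Doc. Math. 18 (2013), 1045--1087.

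\bibitem{bst21} N. Brettell, C. Semple, and G. Toft, Cyclic matroids, arXiv preprint, December 2021.

\bibitem{cdz18} J. P. Costalonga, K. Deng, and X. Zhou, On critical circuits in $k$-connected matroids, Graphs Combin. 34 (2018), 1589--1595.

\bibitem{ddll25} H. Dao, M. Dhar, I. {\L}aba, and B. Lund, Covering points with planes, arXiv:2502.08945 (2025).

\bibitem{hal69} R. Halin, A theorem on $n$-connected graphs, J. Combin. Theory 7 (1969), 150--154.

\bibitem{lov77} L. Lov\'asz, Flats in matroids and geometric graphs, in: Combinatorial Surveys, Academic Press, London, 1977, pp.~45--86.

\bibitem{ls77} R. C. Lyndon and P. E. Schupp, Combinatorial Group Theory, Springer, Berlin, 1977.

\bibitem{mad72} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972), 219--224.

\bibitem{mur74} U. S. R. Murty, Extremal critically connected matroids, Discrete Math. 8 (1974), 49--58.

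\bibitem{ox11} J. Oxley, Matroid Theory, second edition, Oxford University Press, Oxford, 2011.

\bibitem{ow22} J. Oxley and Z. Walsh, Small cocircuits in minimally vertically $4$-connected matroids, SIAM J. Discrete Math. 36 (2022), 2822--2829. Statement numbers refer to arXiv:2110.13120.

\bibitem{rwz08} T. J. Reid, H. Wu, and X. Zhou, On minimally $k$-connected matroids, J. Combin. Theory Ser. B 98 (2008), 1311--1324.

\bibitem{wis04} D. T. Wise, Cubulating small cancellation groups, Geom. Funct. Anal. 14 (2004), 150--214.

\bibitem{won78} P.-K. Wong, On certain $n$-connected matroids, J. Reine Angew. Math. 299/300 (1978), 1--6.

\end{thebibliography}

\end{document}
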